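\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fin}{f^{\mathrm{in}}}

\title[Moment Propagation and Blow-up for Magnetized Vlasov-Poisson]{Propagation and Blow-up of Velocity Moments for the Vlasov-Poisson System with Unbounded Magnetic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the 3D Vlasov-Poisson system, screened or not, in an external magnetic field $B\in L^q_tL^p_x+L^1_tL^\infty_x$. If $\frac{15}{p}+\frac1q\le 8$ and $p>2.01$, we prove that every bounded weak solution of finite energy propagates all velocity moments of order larger than $2$, with no smallness assumption. If $\frac{15}{p}+\frac1q>8$ or $p<2$, we construct a divergence-free field, arbitrarily small in $L^q_tL^p_x$, under which the moments of a bounded, compactly supported datum blow up in finite time. In particular, $L^1_tL^p_x$ fields propagate moments exactly when $p\ge\frac{15}{7}$, and the field-independent bounds known in 2D are false in 3D.
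\end{abstract}
\maketitle

\section{Introduction}
This paper asks how strong an external magnetic field may be before it destroys the velocity moments of a collisionless plasma. We work with the Cauchy problem
\begin{equation}\label{VP}
\begin{cases}
\partial_tf+v\cdot\nabla_xf+(E-v\wedge B)\cdot\nabla_vf=0,\qquad E=-\nabla K\star\rho_f,\qquad \rho_f=\int_{\R^3}f\,dv,\\
f|_{t=0}=\fin,
\end{cases}
\end{equation}
for a density $f(t,x,v)\ge0$ on $[0,T]\times\R^3\times\R^3$. The field $B=B(t,x)$ is prescribed, and
\begin{equation}\label{kernel}
K(x)=\varsigma\,\frac{e^{-\kappa|x|}}{4\pi|x|},\qquad \varsigma=\pm1,\quad\kappa\ge0 .
\end{equation}
Both signs are allowed, and $\kappa=0$ is the Coulomb case. The velocity and position moments are
\[
M_n(t)\coloneqq\int_{\R^6}|v|^nf(t,x,v)\,dxdv,\qquad N_n(t)\coloneqq\int_{\R^6}|x|^nf(t,x,v)\,dxdv .
\]

For $B=0$, global classical solutions were obtained by Pfaffelmoser \cite{Pf} and Schaeffer \cite{Sc}. Lions and Perthame \cite{LP} propagated the moments of order $n>3$, and Pallard \cite{Pa} reached all $n>2$. Recently Wang \cite{Wa} found that Serre's compensated integrability \cite{Se} gives $\rho_f\in L^2_{t,x}$ for bounded weak solutions of finite energy, which leads to a short proof for $2<n\le3$.

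In the magnetized case, Rege treated constant fields \cite{Re1} and fields depending only on time \cite{Re2}. Ben-Porat, Gagnebin, Iacobelli and Junn\'e \cite[Theorem 1.1]{BGIJ} allowed $B$ to depend on $x$. In 2D their moment bounds do not involve $B$ at all. In 3D they require $\kappa>0$, small data with position and velocity moments of order $n\ge4$, and the decay $|B|+|x\wedge B|\le B_0t^{-a}$ with $a>1$. Wu \cite{Wu} then treated the Coulomb case with large data and all $n>2$, for every bounded weak solution of finite energy. His theorem applies to gyroscopic forces bounded by $b(t)(1+|v|^2)$ with $b\in L^1$, and it also covers velocity diffusion and reflecting boundaries. For the Lorentz force his hypothesis is $B\in L^1_tL^\infty_x$. To our knowledge this is the best result available for \eqref{VP}.

Since a magnetic field does no work, one may hope that no hypothesis on the size of $B$ is needed, as in 2D. We show that this is false, and we locate the integrability threshold.

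Write $\jb v=(1+|v|^2)^{1/2}$. By a \emph{finite energy solution} on $[0,T]$ we mean a non-negative distributional solution of \eqref{VP}, weakly-$*$ continuous in time with values in $L^\infty(\R^6)$, such that
\begin{equation}\label{A}
\mathcal A\coloneqq\sup_{0\le t\le T}\Big(\|f(t)\|_\infty+\int_{\R^6}\jb v^2f(t)\,dxdv\Big)<\infty .
\end{equation}
This is the class used in \cite{Wa,Wu}. For classical solutions, the conservation laws bound $\mathcal A$ in terms of $\|\fin\|_{L^1\cap L^\infty}$ and $M_2(0)$. Our hypothesis on the field is that, for some $p,q\in[1,\infty]$,
\begin{equation}\tag{\textbf{B}}\label{B}
B\in L^q(0,T;L^p(\R^3))+L^1(0,T;L^\infty(\R^3)),\qquad \frac{15}{p}+\frac1q\le8,\qquad p>\frac{201}{100}.
\end{equation}

\begin{theorem}\label{thm1}
Let $K$ be as in \eqref{kernel}, assume \eqref{B}, and let $n>2$. Every finite energy solution of \eqref{VP} on $[0,T]$ with $M_n(0)<\infty$ satisfies
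\[
M_n(t)\le\Phi_n\quad\text{and}\quad N_n(t)^{1/n}\le N_n(0)^{1/n}+t\,\Phi_n^{1/n}\qquad\text{for all }t\in[0,T].
\]
The constant $\Phi_n$ depends only on $n,p,q$ and on upper bounds for $T$, $\mathcal A$, $M_n(0)$ and the norm of $B$ in \eqref{B}.
\end{theorem}

Such solutions exist for every $0\le\fin\in L^1\cap L^\infty$ with $M_2(0)<\infty$; see Corollary \ref{cor}. The second theorem goes in the opposite direction.

\begin{theorem}\label{thm2}
Let $K$ be as in \eqref{kernel}, let $p,q\in[1,\infty]$, and suppose that
\[
\text{either}\quad \frac{15}{p}+\frac1q>8\ \text{ and }\ n>2,\qquad\text{or}\quad p<2\ \text{ and }\ n\ge3 .
\]
Then for every $\varepsilon>0$ there is $T\in(0,\varepsilon)$ such that the following holds.
\begin{itemize}
\item[i)] There are a divergence-free field $B\in C^\infty([0,T)\times\R^3)$, supported in $\{|x|\le1\}$ and with $\|B\|_{L^q(0,T;L^p)}\le\varepsilon$, and a weak solution $0\le f\le1$ of \eqref{VP} on $[0,T)$, compactly supported on $[0,T']\times\R^6$ for each $T'<T$, such that
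\[
\sup_{t<T}\big(M_0(t)+M_2(t)\big)\le\varepsilon,\qquad \lim_{t\uparrow T}M_n(t)=\infty .
\]
\item[ii)] There is a sequence of divergence-free fields in $C_c^\infty([0,T]\times\R^3)$, of norm at most $\varepsilon$ in $L^q(0,T;L^p)$, with corresponding solutions $0\le f\le1$ in $C_c^\infty([0,T]\times\R^6)$, such that the initial data are supported in a fixed ball and $M_n(T)\to\infty$ along the sequence.
\end{itemize}
\end{theorem}

For each $1\le q<\frac{67}{36}$ the two theorems give a complete answer, endpoint included: the moment bound holds for $L^q_tL^p_x$ fields if and only if $p\ge\frac{15q}{8q-1}$. For $q=1$, the exponent $p=\infty$ of \cite{Wu} is thus replaced by the optimal one, $p=\frac{15}7$. For larger $q$ we fall slightly short. The pairs with
\[
2\le p\le2.01,\qquad \frac{15}p+\frac1q\le8
\]
remain undecided, among them $L^2_{t,x}$ and $L^\infty_tL^2_x$, and we do not claim that $2.01$ is optimal.

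The exponents are suggested by the following heuristic. A cloud with $f\approx1$, speeds of order $U\gg1$ and energy $U^{-\alpha}$ has radius $r=U^{-(5+\alpha)/3}$. A magnetic field of size $U/r$ confines it. Its electric field has size $rU^3$ and can double a speed in a time $U^{-(1-\alpha)/3}$. For $0<\alpha<1$ these times are summable over dyadic $U$, so a cascade towards infinite speed is conceivable. The confining fields are summable in $L^q_tL^p_x$ when $\frac{15}p+\frac1q>8$ and $\alpha$ is near $0$, or when $p<2$ and $\alpha$ is near $1$.

The proof of Theorem \ref{thm1} starts from Serre's inequality and Wang's determinant bound. As in \cite{Wu}, we use radial velocity weights, which commute with the magnetic force. We apply the inequality to each dyadic shell of speeds, in order to profit from the small mass of the shell; compensated integrability on subsets of the support also appears in the work of Katriadakis \cite{Ka}. The main new estimate, Proposition \ref{inter}, bounds the Coulomb interaction of two shells weighted by their relative velocity. It combines a heat kernel monotonicity formula with a two-particle multiplier, in the spirit of interaction Morawetz estimates \cite{CKSTT} and of the functionals in \cite{CH}. After adding a potential energy correction to the moments, this weighted interaction is all that has to be controlled. The shells are summed with slowly varying envelopes, a device borrowed from \cite{Ta}.

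For Theorem \ref{thm2} we build the cascade. The field traps each cloud and makes it oscillate, and each cloud then accelerates all the smaller ones by parametric resonance. The oscillations are produced by an explicit instance of one-dimensional convex integration \cite{Gr}. Magnetic fields have been used as controls for \eqref{VP} with other aims, see for instance \cite{KW}. Blow-up has also been announced for the nonrelativistic Vlasov-Maxwell system \cite{VM}, where the field is self-consistent.

We prove Theorem \ref{thm1} in \S\ref{sec2} and Theorem \ref{thm2} in \S\ref{sec3}.

\section{Propagation of moments}\label{sec2}
\subsection{Preliminaries}
We first reduce \eqref{B} to the critical line. There is $1\le q_1\le q$ with $q_1<\frac{67}{36}$ and $p_1\coloneqq\frac{15q_1}{8q_1-1}\le p$, because $p_1\to\frac{201}{100}$ as $q_1\to\frac{67}{36}$. Cutting a function $g(t,x)$ at the height $\|g(t)\|_p$ shows that $L^q_tL^p_x\subset L^{q_1}_tL^{p_1}_x+L^1_tL^\infty_x$. We may therefore assume that
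\begin{equation}\label{crit}
B=B_1+B_2,\quad B_1\in L^q_tL^p_x,\quad B_2\in L^1_tL^\infty_x,\quad \frac{15}p+\frac1q=8,\quad \nu\coloneqq\frac{2-q}5\in\Big(\frac1{36},\frac15\Big].
\end{equation}
In this section $f$ is a finite energy solution, and implicit constants have the same dependence as $\Phi_n$. In double integrals over phase space we write $z=x-y$ and $u=v-w$, and a prime denotes evaluation at $(y,w)$.

Let $H_m(t)=\int\jb v^mf(t)\,dxdv$. We use the standard kinetic interpolation inequality (see \cite{LP} or \cite[Lemma 2.1]{BGIJ})
\begin{equation}\label{interp}
\Big\|\int\jb v^kg\,dv\Big\|_{\frac{m+3}{k+3}}\le C\|g\|_\infty^{\frac{m-k}{m+3}}\Big(\int\jb v^mg\,dxdv\Big)^{\frac{k+3}{m+3}},\qquad g\ge0,\quad 0\le k\le m .
\end{equation}
It bounds $\rho_f$ in $L^1\cap L^{5/3}$ and $\int\jb v^{2/3}f\,dv$ in $L^{15/11}$. Since $|K|\le|x|^{-1}$ and $|\nabla K|\le|x|^{-2}$, the H\"older and Hardy-Littlewood-Sobolev inequalities give, uniformly in time,
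\begin{equation}\label{basic}
\big\||K|\star\rho_f\big\|_\infty+\big\||\nabla K|\star\rho_f\big\|_{15/4}+\int|E|\jb v^{2/3}f\,dxdv\lesssim1 .
\end{equation}
The magnetic term vanishes on test functions that are radial in $v$. Using radial cutoffs and \eqref{basic}, we see that $\rho_f$ solves the continuity equation and that mass is conserved.

\begin{theorem}[Serre \cite{Se}]\label{serre}
Let $A\in L^1(\R^4)$ take values in the symmetric positive semidefinite $4\times4$ matrices, and suppose that its row-wise divergence is a finite measure. Then $\int(\det A)^{1/3}\le C\|\operatorname{Div}A\|_{\mathcal M}^{4/3}$.
\end{theorem}

This is \cite[Theorem 2.2]{Se} for compactly supported $A$, and the general case follows by a cutoff. Suppose that the time component of $\operatorname{Div}A$ has mass at most $a$ and that the space components have mass at most $b$. Let $P=\operatorname{diag}(\lambda,1,1,1)$. The theorem applied to $\lambda^{-1}PA(P^{-1}\cdot)P$ gives $\lambda^{1/3}\int(\det A)^{1/3}\le C(\lambda a+b)^{4/3}$. With $\lambda=b/a$ we obtain
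\begin{equation}\label{serre2}
\int_{\R^4}(\det A)^{1/3}\le Ca^{1/3}b .
\end{equation}

\begin{lemma}[Wang \cite{Wa}]\label{det}
If $g\ge0$ is bounded and compactly supported on $\R^3$, with integral $\varrho>0$, then $\det\int(1,v)\otimes(1,v)g\,dv\ge c\,\varrho^6\|g\|_\infty^{-2}$.
\end{lemma}
\begin{proof}
The determinant equals $\varrho^4\det\Sigma$, where $\Sigma$ is the covariance matrix of $g/\varrho$. Let $\bar v$ be the mean. By Markov's inequality, half of the mass lies in the ellipsoid $(v-\bar v)\cdot\Sigma^{-1}(v-\bar v)\le6$. Hence $\varrho\le C\|g\|_\infty(\det\Sigma)^{1/2}$.
\end{proof}

The next lemma controls close encounters by the $L^2$ norm of the density, with no logarithmic loss.

\begin{lemma}\label{close}
Let $g_1,g_2\in L^1\cap L^\infty(\R^6)$ be non-negative, with bounded support in $v$. For every $\ell>0$,
\[
\iint_{|z||u|\le\ell}\frac{|u|}{|z|^2}\,g_1g_2'\le C\ell\,\|\rho_{g_1}\|_2\|\rho_{g_2}\|_2 .
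\]
\end{lemma}
\begin{proof}
It suffices to treat $g_1=g_2=g$. The general case follows by taking $g=g_1/\|\rho_{g_1}\|_2+g_2/\|\rho_{g_2}\|_2$, since the kernel is non-negative. Let $G_s$ be the heat kernel on $\R^3$, fix $\lambda>0$, and set
\[
S(s)=\iint G_s(z)\,e^{-s|u|^2/\lambda^2}gg',\qquad\text{so that}\qquad 0\le S(s)\le\|\rho_g\|_2^2 .
\]
The function $-\partial_sG_s(z)\,e^{-s|u|^2/\lambda^2}$ has a non-negative Fourier transform on $\R^6$, so its integral against $gg'$ is non-negative. Therefore
\[
-\frac{dS}{ds}\ge\iint G_s(z)\frac{|u|^2}{\lambda^2}e^{-s|u|^2/\lambda^2}gg' .
\]
We integrate over $s>0$. Since $\int_0^\infty G_s(z)e^{-sa^2}ds=e^{-a|z|}/(4\pi|z|)$, we get
\[
\iint\frac{|u|^2}{\lambda^2|z|}e^{-|z||u|/\lambda}gg'\le4\pi\|\rho_g\|_2^2 .
\]
Integrating over $0<\lambda<\ell$ gives $\iint|u||z|^{-2}e^{-|z||u|/\ell}gg'\le4\pi\ell\|\rho_g\|_2^2$, which implies the claim.
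\end{proof}

\subsection{Estimates on dyadic shells}
The letters $U,W$ range over $\{1,2,4,\dots\}$. Fix a smooth $0\le\chi\le1$, equal to $1$ on $[1,2]$ and supported in $[\frac12,4]$. Put $\chi_U(v)=\chi(\jb v/U)$, $f_U=\chi_Uf$ and $\rho_U=\int f_U\,dv$. With $F=E-v\wedge B$ we have
\begin{equation}\label{shelleq}
\partial_tf_U+v\cdot\nabla_xf_U+\operatorname{div}_v(Ff_U)=S_U\coloneqq(E\cdot\nabla\chi_U)f .
\end{equation}
Since $\rho_U\lesssim U^3$, both $Ff_U$ and $S_U$ are integrable in $(t,x,v)$.

Let $I\subset[0,T]$ be an interval. We call a sequence $0<e_U\le1$ an \emph{envelope} on $I$ if $e_U/e_W\le U/W$ whenever $W\le U$, and
\[
\sup_{t\in I}\int_{U/2\le\jb v\le4U}f(t)\,dxdv\lesssim m_U\coloneqq e_UU^{-2}.
\]
Given an envelope, define
\[
\cF_U\coloneqq Um_U+\int_I\!\int_{\R^6}\big(|F|f_U+U|S_U|\big),\qquad D_U\coloneqq\|\rho_U\|_{L^2(I\times\R^3)},
\]
and let $\beta=\|B_1\|_{L^q(I;L^p)}$ and $\delta_U=\beta^q+U^{-2}$.

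\begin{proposition}\label{shell}
It holds that $\cF_U\lesssim\delta_U\,e_U^{\frac13+\nu}U^{\frac43}$ and $D_U^2\lesssim\delta_U\,e_U^{\frac23+\nu}U^{\frac23}$.
\end{proposition}
\begin{proof}
\textbf{Step 1}. \emph{The density.} Much more mass than $m_U$ may cross the shell during $I$. We therefore split $I$ into at most $1+m_U^{-1}\int_I\int|S_U|$ intervals $I'$, on each of which $\int_{I'}\int|S_U|\le m_U$. Consider
\[
A(t,x)=\mathbf 1_{I'}(t)\int(1,v)\otimes(1,v)f_U\,dv .
\]
By \eqref{shelleq}, the divergence of $A$ is $\mathbf 1_{I'}\int(S_U,\,Ff_U+vS_U)\,dv$ plus the traces at the two ends of $I'$. Thus \eqref{serre2} applies with
\[
a\lesssim m_U,\qquad b\lesssim Um_U+\int_{I'}\!\int\big(|F|f_U+U|S_U|\big).
\]
By Lemma \ref{det}, $(\det A)^{1/3}\gtrsim\rho_U^2$ on $I'$. Summing over the intervals gives
\begin{equation}\label{DF}
D_U^2\lesssim m_U^{1/3}\cF_U .
\end{equation}

\textbf{Step 2}. \emph{The force.} By \eqref{basic} and interpolation between $L^1$ and $L^\infty$, the terms of $\cF_U$ containing $E$ are $O(m_U^{11/15}U^{4/5})=O(e_U^{11/15}U^{-2/3})$. The term containing $B_2$ is $O(Um_U)$, which is smaller. For $B_1$, put $\theta=2-\frac2q\in[0,1)$. By \eqref{crit}, the dual exponents satisfy $\frac1{q'}=\frac\theta2$ and $\frac1{p'}=\frac\theta2+\frac{8(1-\theta)}{15}$. Hence
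\[
\int_I\!\int|B_1|\rho_U\le\beta D_U^\theta\sup_I\|\rho_U\|_{15/8}^{1-\theta}\lesssim\beta D_U^\theta\big(e_U^{8/15}U^{1/3}\big)^{1-\theta}.
\]
Write $\cF_U=U^{4/3}\phi$. Then \eqref{DF} reads $D_U\lesssim e_U^{1/6}U^{1/3}\phi^{1/2}$, and we obtain
\[
\phi\lesssim U^{-2}e_U^{11/15}+\beta\,\phi^{1-\frac1q}\,e_U^{\frac\theta6+\frac{8(1-\theta)}{15}} .
\]
We have $q\big(\frac\theta6+\frac{8(1-\theta)}{15}\big)=\frac13+\nu\le\frac{11}{15}$. Since $\phi$ is finite, Young's inequality yields $\phi\lesssim\delta_Ue_U^{1/3+\nu}$. The bound on $D_U$ follows from \eqref{DF}.
\end{proof}

For $W\le U$, we measure the interaction of two shells by
\[
J_{U,W}(t)\coloneqq\iint\frac{|v-w|}{|x-y|^2}\,f_Uf_W' .
\]

\begin{proposition}\label{inter}
For $W\le U$ it holds that
\begin{align}
\frac WU\int_IJ_{U,W}\,dt&\lesssim\delta_U^{\frac14}\,e_U^{\frac13+\frac{3\nu}4}\,e_W^{\frac23+\frac\nu4}\Big(\frac WU\Big)^{\frac16},\label{near}\\
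\frac WU\,J_{U,W}(t)&\lesssim e_W^{\frac13}\,W^{\frac73}\,\|f_U(t)\|_1\qquad\text{for all }t\in I.\label{far}
\end{align}
\end{proposition}
\begin{proof}
Inequality \eqref{far} follows from $|u|\lesssim U$ and $\||x|^{-2}\star\rho_W\|_\infty\lesssim\|\rho_W\|_1^{1/3}\|\rho_W\|_\infty^{2/3}\lesssim e_W^{1/3}W^{4/3}$.

To prove \eqref{near}, let $\ell>0$ and consider the $C^1$ multiplier
\[
\Psi(z,u)=\frac{|u|\,z\cdot u}{\ell+|z||u|}.
\]
It satisfies $|\Psi|\le|u|$, $|\nabla_u\Psi|\le3$ and
\[
u\cdot\nabla_z\Psi=\frac{|u|^3}{\ell+|z||u|}-\frac{|u|^2(z\cdot u)^2}{|z|(\ell+|z||u|)^2}\ge\frac{\ell|u|^3}{(\ell+|z||u|)^2}\ge\frac{\ell|u|}{4|z|^2}\mathbf 1_{|z||u|\ge\ell}.
\]
Equation \eqref{shelleq} gives
\[
\frac d{dt}\iint\Psi f_Uf_W'=\iint\big(u\cdot\nabla_z\Psi+(F-F')\cdot\nabla_u\Psi\big)f_Uf_W'+\iint\Psi\,(S_Uf_W'+f_US_W').
\]
This is legitimate for weak solutions. The corresponding identity for a product of two test functions is the Leibniz rule. It extends to $\Psi$ by density and a spatial cutoff, because $\Psi$ and its gradient are bounded for bounded $u$. Integrating over $I$, we find
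\[
\ell\int_I\iint_{|z||u|\ge\ell}\frac{|u|}{|z|^2}f_Uf_W'\lesssim m_W\cF_U+\frac UWm_U\cF_W\lesssim e_We_U^{\frac13+\nu}\,W^{-2}U^{\frac43}.
\]
In the last step we used Proposition \ref{shell} with $\delta_U,\delta_W\lesssim1$. The ratio of the resulting bounds for the second and first terms is $(e_U/e_W)^{2/3-\nu}(W/U)^{7/3}\le1$.

By Lemma \ref{close}, the region $|z||u|\le\ell$ contributes at most $C\ell D_UD_W$ to $\int_IJ_{U,W}$. Optimizing in $\ell$ and using Proposition \ref{shell} again, we conclude that
\[
\int_IJ_{U,W}\,dt\lesssim\Big(D_UD_W\,e_We_U^{\frac13+\nu}W^{-2}U^{\frac43}\Big)^{\frac12}\lesssim\delta_U^{\frac14}e_U^{\frac13+\frac{3\nu}4}e_W^{\frac23+\frac\nu4}\Big(\frac UW\Big)^{\frac56}.\qedhere
\]
\end{proof}

\subsection{Corrected moments}
Let $\omega:[1,\infty)\to(0,\infty)$ be bounded and Lipschitz, with $\omega(1)=1$ and $|s\,\partial_s\omega|\le\frac32\omega$. Set
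\[
H_\omega(t)\coloneqq\int_{\R^6}h(v)f(t)\,dxdv,\qquad h(v)\coloneqq1+\int_1^{\jb v}s\,\omega(s)\,ds .
\]
Then $h$ is comparable to $\jb v^2\omega(\jb v)$, with absolute constants. In particular $H_\omega$ is bounded on $[0,T]$, by \eqref{A}.

\begin{lemma}\label{corr}
For $0\le t_0\le t_1\le T$, with $C$ independent of $\omega$, it holds that
\begin{equation}\label{Hineq}
H_\omega(t_1)\le H_\omega(t_0)+C+C\sum_{W\le U}\big(\omega(U)+\omega(W)\big)\frac WU\int_{t_0}^{t_1}J_{U,W}\,dt .
\end{equation}
\end{lemma}
\begin{proof}
For $L\ge1$ let $\tilde\omega(s)=\omega(s)\min\{1,(2-s/L)_+\}$, and abbreviate $\tilde\omega_v=\tilde\omega(\jb v)$. Uniformly in $L$ we have $\tilde\omega(s)\le s^{3/2}$, $|\partial_s\tilde\omega|\lesssim s^{1/2}$ and
\begin{equation}\label{diffw}
|\tilde\omega_v-\tilde\omega_w|\lesssim\big(\omega(\jb v)+\omega(\jb w)\big)\frac{|v-w|}{\jb v}\qquad\text{for }|w|\le|v|.
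\end{equation}
To see \eqref{diffw}, use the mean value theorem when $\jb w\ge\frac12\jb v$, and $|v-w|\ge\frac12\jb v$ otherwise.

The weight defining $H_{\tilde\omega}$ is radial, is constant for large $|v|$, and has gradient $\tilde\omega_vv$. Since $\nabla K$ is odd,
\[
\frac d{dt}H_{\tilde\omega}=-\frac12\iint\nabla K(z)\cdot(\tilde\omega_vv-\tilde\omega_ww)\,ff' .
\]
We correct this quantity by
\[
P(t)=\frac12\iint K(z)\,\Gamma(v,w)\,ff',\qquad\Gamma(v,w)=\tilde\omega\big(\max\{\jb v,\jb w\}\big).
\]
As $\Gamma$ is radial in each variable, $B$ does not contribute to the derivative:
\[
\frac{dP}{dt}=\frac12\iint\nabla K(z)\cdot(v-w)\,\Gamma ff'+\iint K(z)\,E(x)\cdot\nabla_v\Gamma\,ff' .
\]
Here $\Gamma$ is Lipschitz and compactly supported, so only bounded densities occur. The identity is justified as in Proposition \ref{inter}, after smoothing $K$ and smoothing $\Gamma$ in the radial variables. By \eqref{basic}, both $P$ and the last integral are $O(1)$. For $|w|\le|v|$ we have
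\[
(v-w)\Gamma-(\tilde\omega_vv-\tilde\omega_ww)=(\tilde\omega_w-\tilde\omega_v)\,w .
\]
By symmetry it follows that
\[
\frac d{dt}(H_{\tilde\omega}+P)\le C+\iint_{|w|\le|v|}\frac{|w|\,|\tilde\omega_v-\tilde\omega_w|}{|z|^2}ff' .
\]
We insert \eqref{diffw}, decompose into shells, integrate in time, and let $L\to\infty$ by monotone convergence.
\end{proof}

\subsection{Moments of arbitrary order}
\begin{proof}[Proof of Theorem \ref{thm1}]
\textbf{Step 1}. \emph{A first moment above the energy.} Let $\alpha=\min\{n-2,\frac1{12}\}$, let $R\ge1$, and take $\omega(s)=\min\{s,R^2/s\}^\alpha$. On an interval $I=[t_0,t_1]$ put
\[
H^*=1+\sup_IH_\omega<\infty,\qquad e_U=\min\{1,H^*/\omega(U)\}.
\]
For $W\le U$, the ratios $\omega(W)/\omega(U)$ and $e_W/e_U$ lie between $(W/U)^\alpha$ and $(U/W)^\alpha$. Thus $(e_U)$ is an envelope on $I$. Since $\alpha(\frac53+\frac\nu4)<\frac16$, estimate \eqref{near} can be summed over $W$, and the sum in \eqref{Hineq} is at most
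\[
C\sum_U\delta_U^{1/4}\omega(U)e_U^{1+\nu}\lesssim\beta^{q/4}\sum_U\omega(U)\min\Big\{1,\frac{H^*}{\omega(U)}\Big\}^{1+\nu}+\sum_UU^{\alpha-\frac12}\lesssim\beta^{q/4}H^*+1 .
\]
The last inequality holds because $\nu>0$ and the numbers $\omega(U)$ form two geometric progressions, of ratios $2^{\pm\alpha}$. Hence
\[
H^*\le H_\omega(t_0)+C+C\beta^{q/4}H^*,
\]
with $C$ independent of $R$ and $I$. As $q<\infty$, we can split $[0,T]$ into $O(1)$ intervals on which $C\beta^{q/4}\le\frac12$. Iterating over them and letting $R\to\infty$ gives $\sup_{[0,T]}H_{2+\alpha}\lesssim1$.

\textbf{Step 2}. \emph{Crossing the order three.} Put $\eta=\frac1{20}(\nu-\frac1{36})>0$. Suppose that $\sup_{[0,T]}H_{2+\alpha_0}\lesssim1$ for some $\frac1{12}\le\alpha_0\le1$, and let $\alpha_0<\alpha\le\min\{\alpha_0+\eta,n-2\}$. We apply Lemma \ref{corr} with $\omega(s)=\min\{s,R\}^\alpha$ and use the envelope $e_U=U^{-\alpha_0}$ on $[0,T]$. Now $\omega(W)\le\omega(U)$ for $W\le U$.

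For the pairs with $W^{(7-\alpha_0)/6}\le U$ we use \eqref{far}. Their contribution at time $t$ is at most
\[
C\sum_U\omega(U)\|f_U(t)\|_1\sum_{W^{(7-\alpha_0)/6}\le U}W^{(7-\alpha_0)/3}\lesssim\sum_U\omega(U)U^2\|f_U(t)\|_1\lesssim H_\omega(t).
\]
The other pairs satisfy $1\le U/W\le W^{(1-\alpha_0)/6}$, and in particular $W\ge U^{6/7}$. For them \eqref{near} gives
\[
\omega(U)\frac WU\int_0^TJ_{U,W}\,dt\lesssim U^{\alpha-\alpha_0}W^{-\alpha_0\nu}\Big(\frac UW\Big)^{\frac{4\alpha_0-1}6}\le U^\eta\,W^{-\alpha_0(\nu-\frac1{36})}\le U^{-\frac37\eta},
\]
where we used $(4\alpha_0-1)(1-\alpha_0)\le\alpha_0$. This is summable over $W\le U$, and it is the only place where $p>2.01$ is needed. We conclude that $H_\omega(t)\le C+C\int_0^tH_\omega$. Gr\"onwall's lemma and the limit $R\to\infty$ then bound $H_{2+\alpha}$. Finitely many repetitions bound the moment of order $\min\{n,3+\eta\}$.

\textbf{Step 3}. \emph{Higher moments.} From here on the magnetic field plays no role, and we argue as in \cite{LP} and \cite[\S2.3.3]{BGIJ}. Let $3+\eta\le m\le n$ and $Y=\int\min\{\jb v,R\}^mf$. By \eqref{interp} applied to $f\mathbf 1_{\jb v\le R}$, and the Hardy-Littlewood-Sobolev inequality,
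\[
\frac{dY}{dt}\lesssim\|E\|_{m+3}\,Y^{\frac{m+2}{m+3}}\lesssim\|\rho_f\|_{\frac{3(m+3)}{m+6}}\,Y^{\frac{m+2}{m+3}}.
\]
By \eqref{interp}, this norm of $\rho_f$ is controlled by $H_k$ with $k=\frac{6m+9}{m+6}$. Moreover $m-k=\frac{m^2-9}{m+6}\ge\frac\eta2$. A bound on $H_{m-\eta/2}$ therefore gives a bound on $H_m$, and we reach $m=n$ in finitely many steps.

Finally, testing the continuity equation with $\min\{|x|,R\}^n$ and using H\"older's inequality gives $N_n(t)^{1/n}\le N_n(0)^{1/n}+\int_0^tM_n^{1/n}$.
\end{proof}

\begin{remark}
The same proof applies if one adds a force $\mathcal G(t,x,v)$ with $v\cdot\mathcal G=0$, $\operatorname{div}_v\mathcal G=0$ and $|\mathcal G|\le b(t)\jb v^{10/3}$, where $b\in L^1(0,T)$. Indeed, such a force contributes $O(\|b\|_{L^1(I)}e_UU^{4/3})$ to $\cF_U$, so it suffices to add $\|b\|_{L^1(I)}$ to $\delta_U$. In the whole space and without diffusion or friction, this raises the growth exponent $2$ of \cite{Wu} to $\frac{10}3$.
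\end{remark}

\begin{corollary}\label{cor}
Assume \eqref{B}, and let $0\le\fin\in L^1\cap L^\infty$ with $M_2(0)<\infty$. Then \eqref{VP} has a finite energy solution on $[0,T]$, with $\mathcal A$ bounded in terms of $\|\fin\|_{L^1\cap L^\infty}$ and $M_2(0)$. If $\fin$ and $B$ are smooth and compactly supported, there is a unique smooth compactly supported solution on $[0,T]$.
\end{corollary}
\begin{proof}
For smooth compactly supported $\fin$ and $B$, the classical local theory (see \cite{Rein}, and \cite{Wu} for the magnetic term) gives a unique solution, which continues as long as its velocity support is bounded. Screening changes nothing in that theory. The $L^r$ norms of $f$ and the energy $\frac12M_2+\frac12\int\rho_f\,K\star\rho_f$ are conserved. The potential energy is $O(\|\rho_f\|_{6/5}^2)=O(H_2^{1/2})$, so $\mathcal A$ is bounded by the data. Theorem \ref{thm1} with $n=7$ bounds $\rho_f$ in $L^{10/3}$. This bounds $E$ in $L^\infty$, and hence the velocity support.

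In general, truncate and mollify $\fin$ and $B$, so that the fields converge in $L^1_{\rm loc}([0,T]\times\R^3)$. By the equation and the bound on $\mathcal A$, a subsequence of the solutions converges weakly-$*$ in $L^\infty(\R^6)$, uniformly in time. At each time the densities converge weakly in $L^{5/3}$, so the electric fields converge strongly in $L^1_{\rm loc}$. This allows us to pass to the limit in \eqref{VP}.
\end{proof}

\section{Blow-up of moments}\label{sec3}
If $g(t,x,v)$ solves \eqref{VP} with field $\tilde B$, then $g(T-t,x,-v)$ solves it with field $-\tilde B(T-t,x)$. We construct the time-reversed solution $g$. It starts from very fast clouds, which the field slows down one scale at a time. Letters introduced in \S\ref{sec2} are reused below with new meanings.

\subsection{Preliminaries}
Let $\e_1,\e_2,\e_3$ be the standard basis. Matrices carry the operator norm.

\begin{lemma}\label{loops}
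Let $a(t)$ be a $1$-periodic Lipschitz path of diagonal $3\times3$ matrices, with $a(0)=0$ and $|\dot a|\le\frac1{10}$, and let $\zeta>0$. There is a smooth $1$-periodic $R:\R\to SO(3)$, equal to the identity near the integers, such that $A(t)=\int_0^tR$ is $1$-periodic and $|A-a|\le\zeta$.
\end{lemma}
\begin{proof}
For each $c\in(-1,1)$ there is a smooth $\vartheta:[0,1]\to[0,2\pi]$, equal to $0$ near $0$, with $\vartheta(1-t)=2\pi-\vartheta(t)$ and $\int_0^1\cos\vartheta=c$. The rotations of angle $\vartheta(t)$ about $\e_i$ form a loop whose mean is diagonal, with entry $1$ in position $i$ and $c$ in the other two.

Let $D=\operatorname{diag}(d_1,d_2,d_3)$ with $|D|\le\frac1{10}$. Run three such loops in succession, each for a third of the time, about the axes $\e_i$ and with
\[
c_i=-\tfrac12+\tfrac32(d_1+d_2+d_3-2d_i)\in(-1,1).
\]
The resulting loop has mean $D$. Now divide $[0,1]$ into $l$ equal intervals, and on each of them run the loop whose mean is the average of $\dot a$ over that interval. Then $A=a$ at the division points, so $|A-a|\le2/l$. We take $l\ge2/\zeta$.
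\end{proof}

To such an $R$ we associate the uniform field $\Omega(t)$ defined by $\dot RR^{\mathsf T}v=-v\wedge\Omega$. It is smooth and vanishes near the integers. For a particle obeying $\dot x=v$, $\dot v=\mu E-v\wedge\Omega$, we define the \emph{slow variables} $(y,w)$ by
\[
x=y+A(t)w,\qquad v=R(t)w .
\]
They agree with $(x,v)$ at integer times, and they satisfy
\begin{equation}\label{slow}
\dot w=\mu R^{\mathsf T}E(t,x),\qquad\dot y=-\mu AR^{\mathsf T}E(t,x).
\end{equation}

\subsection{The data and the field}
Under the assumptions of Theorem \ref{thm2} we can fix $\gamma\in(\frac53,2)$ such that
\begin{equation}\label{gamma}
\frac{3\gamma}p+\frac{2-\gamma}q>1+\gamma,\qquad n>2+\alpha,\qquad\text{where }\alpha\coloneqq3\gamma-5\in(0,1).
\end{equation}
Indeed, we take $\gamma$ near $\frac53$ in the first case and near $2$ in the second. The construction has five more parameters, which are chosen in this order:
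\[
\eta\ \text{small},\qquad\Lambda\ \text{large},\qquad\sigma\ \text{small},\qquad\zeta\ \text{small},\qquad k_0\ \text{large}.
\]
From the outset we require $\eta\le\frac1{16}$, $\Lambda^{1+\gamma}\in\mathbb N$, $\Lambda^{2-\gamma}\ge3$ and $4\Lambda(\sigma+\zeta)\le\frac1{16}$.

\emph{Scales.} The units of speed, length and time at level $k$ are
\[
u_k=\Lambda^k,\qquad r_k=\Lambda^{-\gamma k},\qquad t_k=r_k/u_k .
\]
We measure the magnetic field in units of $t_k^{-1}$ and leave the values of $g$ unchanged. The characteristics then read
\[
\dot x=v,\qquad\dot v=\mu_kE-v\wedge\tilde B,\qquad E=-\nabla K_k\star\rho_g,\qquad\mu_k=r_k^2u_k,
\]
where $K_k$ is \eqref{kernel} with $\kappa r_k$ in place of $\kappa$. Note that $\mu_k$ decreases to $0$.

\emph{Clouds.} Let $\mathcal D_\eta\subset\R^6$ be the union of the closed balls of radius $\eta$ centered at $(\e_3,\e_3)$ and $-(\e_3,\e_3)$. Fix a smooth even function $0\le\psi\le1$ supported in $\mathcal D_\eta$, with $m=\int\psi>0$. For $k_1\ge k_0$ we take
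\[
g(0,x,v)=\sum_{k=k_0}^{k_1}\psi(x/r_k,v/u_k).
\]
The terms have disjoint supports, so $0\le g\le1$. The particles issued from the $k$-th term form \emph{cloud $k$}. Its mass is $m\,u_k^{-2-\alpha}$.

\emph{Schedule.} Put
\[
\delta_k=\tfrac38m\sigma^3\mu_k,\qquad\tau_k=\frac{4\log\Lambda}{3}\,\frac{t_k}{\delta_k}.
\]
Thus $\tau_k$ is a constant multiple of $\Lambda^{-(2-\gamma)k}$. Let $s_k$ be $\sum_{i\ge k}\tau_i$ rounded up to a multiple of $t_{k-1}$, and set $T=s_{k_0}$. We call $[s_{k+1},s_k]$ \emph{stage $k$}. It consists of an integer number $l_k$ of periods of length $t_k$. Since $t_{k-1}/\tau_k\to0$, for large $k_0$ and all $k\ge k_0$ we have
\begin{equation}\label{count}
\tfrac54\log\Lambda\le l_k\delta_k\le\tfrac75\log\Lambda,\qquad s_{k+1}\le l_kt_k .
\end{equation}
Cloud $k$ \emph{waits} during $[0,s_{k+1}]$. During stage $k$ it acts on the clouds $i>k$, which together form the \emph{core}.

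\emph{Field.} Let $(\lambda_1,\lambda_2,\lambda_3)=\varsigma(1,1,-\frac12)$. On the $j$-th third of the period $[0,1]$, $j=1,2,3$, define
\begin{equation}\label{paths}
a^{\rm c}=\xi\,\e_j\otimes\e_j,\qquad a^{\rm d}=\bar\xi\,\e_3\otimes\e_3,\qquad\xi=\sigma\sin6\pi t,\qquad\bar\xi=\lambda_j\sigma\sin12\pi t .
\end{equation}
Let $\Omega^{\rm c},\Omega^{\rm d},\Omega^0$ be the uniform fields that Lemma \ref{loops} associates with the paths $a^{\rm c}$, $a^{\rm d}$ and $0$. Fix a smooth radial $\varphi$, equal to $1$ for $|x|\le\frac14$ and supported in $|x|<\frac13$. The field
\[
\mathcal B[\Omega](t,x)=\tfrac12\operatorname{curl}\big(\varphi(x)\,\Omega(t)\wedge x\big)
\]
is divergence-free, even in $x$, and equal to $\Omega$ for $|x|\le\frac14$. In the units of level $k$, set
\[
B_k=\begin{cases}
\sum_\pm\mathcal B[\Omega^0](t,x\pm\e_3)&\text{while cloud $k$ waits},\\
\sum_\pm\mathcal B[\Omega^{\rm d}](t,x\pm\e_3)+\mathcal B[\Omega^{\rm c}](t,x)&\text{during stage $k$},\\
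0&\text{afterwards}.
\end{cases}
\]
Back in the original units, let $\tilde B=\sum_{k=k_0}^{k_1}B_k$. This field is smooth, and at each time its terms have disjoint supports.

Let $g$ be the smooth solution on $[0,T]$ given by Corollary \ref{cor}. By uniqueness its flow commutes with $(x,v)\mapsto(-x,-v)$, so each cloud keeps this symmetry. For each particle we use the slow variables of the field intended for it: $\Omega^0$ while it waits, $\Omega^{\rm d}$ during the stage of its own cloud, and $\Omega^{\rm c}$ while it is in the core.

\subsection{Control of the trajectories}
\begin{proposition}\label{traj}
The parameters can be chosen so that the following holds for all sufficiently large $k_0$ and all $k_0\le k\le k_1$, in the units of level $k$.
\begin{itemize}
\item[(a)] Up to the end of stage $k$, the particles of cloud $k$ satisfy $(y,w)\in\mathcal D_{2\eta}$.
\item[(b)] During stage $k$, the particles of the core satisfy $|y|\le\eta$ and $|w|\le4\Lambda$.
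\item[(c)] At the end of stage $k$, the particles of the core satisfy $|w|\le1$.
\end{itemize}
\end{proposition}
\begin{proof}
We use a continuity argument. Assume (a)--(c) at all levels up to some time. We recover them up to that time with a strict margin. The constants $C$, and those in $O(\cdot)$, may depend on $\eta,\psi,\Lambda$, but not on $\sigma,\zeta,k_0,k,k_1$. We fix $k$ and work in the units of level $k$, before the end of stage $k$.

\textbf{Step 1}. \emph{Bounds on the electric field.} By (a), (b) and $|A|\le\sigma+\zeta$, every particle stays in the region where its intended field is uniform. Hence \eqref{slow} applies. Moreover, in the original units, the speeds in cloud $i$ never exceed $4u_i$.

It follows that the clouds $i>k$ lie in $\{|x|\le\frac14\}$, and that the integral of $(1+|v|)g$ over them is at most $C$. A cloud $i<k$ has mass $m\Lambda^{(2+\alpha)(k-i)}$ and speeds at most $1$, and its distance from $\{|x|\le2\}$ is at least $\frac14\Lambda^{\gamma(k-i)}$. Since $2+\alpha<2\gamma$,
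\begin{equation}\label{outer}
\sum_{i<k}\frac{\text{mass of cloud }i}{(\text{distance of cloud }i)^2}\le C .
\end{equation}

Follow a particle $x(t)$ of cloud $k$, or a particle of the core during stage $k$. Within distance $\frac14$ of it all speeds are at most $4\Lambda$, so $\rho_g\le C$ there. Hence $|E(t,x(t))|\le C$, and by \eqref{slow} the slow variables change by $O(\mu_k)$ in one period.

Put $\iota=(\zeta+\mu_{k_0})^{1/4}$. Let $K^\iota$ be smooth and equal to $K_k$ for $|x|\ge\iota$, with $|\nabla^jK^\iota|\le C\max\{|x|,\iota\}^{-1-j}$ for $j=1,2$. Let $E^\iota=-\nabla K^\iota\star\rho_g$. The bounds above give
\begin{equation}\label{smooth}
|(E-E^\iota)(t,x(t))|\le C\iota,\qquad\Big|\frac d{dt}E^\iota(t,x(t))\Big|\le C\iota^{-3}.
\end{equation}

\textbf{Step 2}. \emph{Averaging over a period.} Consider a complete period, relabelled $[0,1]$. Let $a$ be the path assigned to the particle. Write $(y,w)$ for its slow variables at the start of the period and $(\Delta y,\Delta w)$ for their increments.

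In \eqref{slow}, replace $E$ by $E^\iota$ and the factor $A$ by $a$. Then replace $R^{\mathsf T}$ by $\dot a$. For this last step we integrate by parts: $R^{\mathsf T}-\dot a$ is the derivative of $A^{\mathsf T}-a$, which is at most $\zeta$ and vanishes at $t=0,1$. By \eqref{smooth}, the total error is $O(\mu_k(\iota+\zeta\iota^{-3}))=O(\mu_k\iota)$. For a waiting particle $a=0$, and so
\begin{equation}\label{wait}
|\Delta y|+|\Delta w|\le C\mu_k\iota .
\end{equation}

During stage $k$ we also move the particles to idealized positions. We put each particle of the core or of cloud $k$ at $y+a(t)w$, with its own $y$, $w$ and $a$. This displaces it by $O(\zeta+\mu_k)$. We freeze the clouds $i<k$ at their positions at the start of the period. By Step 1 at level $i$, this displaces cloud $i$ by $O((\zeta+\mu_i)\Lambda^{\gamma(k-i)})$. Let $E^*$ be the field that this configuration generates through $K^\iota$. By \eqref{outer},
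\[
E^\iota(t,x(t))-E^*(t,y+a(t)w)=O\big(\iota^{-3}(\zeta+\mu_{k_0})\big)=O(\iota).
\]
Consequently
\begin{equation}\label{avg}
\begin{aligned}
\Delta w&=\mu_k\int_0^1\dot a\,E^*(t,y+aw)\,dt+O(\mu_k\iota),\\
\Delta y&=-\mu_k\int_0^1a\dot a\,E^*(t,y+aw)\,dt+O(\mu_k\iota).
\end{aligned}
\end{equation}

\textbf{Step 3}. \emph{The resonance.} Work on the $j$-th third of the period, at both ends of which $\xi=\bar\xi=0$. For a particle of the core, the part of $E^*(t,y+a^{\rm c}w)$ generated by the core and by the frozen clouds depends on $t$ only through $\xi$. Its integrals against $d\xi$ and $\xi\,d\xi$ therefore vanish exactly. In the same way, for a particle of cloud $k$, the part generated by cloud $k$ and by the frozen clouds depends only on $\bar\xi$ and contributes nothing.

Only the interaction between the core and cloud $k$ remains. It takes place at distances at least $\frac12$, where $K^\iota=K_k$. A particle $(\bar y,\bar w)$ of cloud $k$ exerts on a core particle $(y,w)$ the force
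\[
-\nabla K_k\big(y-\bar y+\xi w_j\e_j-\bar\xi\bar w_3\e_3\big),
\]
and it feels the opposite force. We expand this expression in powers of $\xi$ and $\bar\xi$. By \eqref{paths}, the only non-zero integrals of a monomial of degree at most two against $d\xi$ or $d\bar\xi$ are
\[
\int\xi\bar\xi\,d\xi=\frac\pi2\lambda_j\sigma^3,\qquad\int\xi^2\,d\bar\xi=-\pi\lambda_j\sigma^3 .
\]
The remainders contribute $O(\mu_k\sigma^4)$ to \eqref{avg}. Let $g_k$ be the distribution of cloud $k$ at the start of the period, and put
\[
G_j(y)=\frac{4\pi\lambda_j}{3m}\int\bar w_3\,\partial_j\partial_3K_k(y-\bar y)\,g_k(\bar y,\bar w)\,d\bar yd\bar w .
\]
For a particle of the core, \eqref{avg} becomes
\begin{equation}\label{core}
\Delta w_j=\delta_k\,\partial_jG_j(y)\,w_j+O(\delta_k\epsilon),\qquad\Delta y_j=-\delta_k\,G_j(y)+O(\delta_k\epsilon),
\end{equation}
where $\epsilon=\sigma+\iota\sigma^{-3}$.

For a particle of cloud $k$, only the term in $\xi^2\,d\bar\xi$ survives. Its coefficient is at most an absolute constant times the integral of $|w|^2$ over the core. The core has mass at most $2m\Lambda^{-2-\alpha}$, and $|w|\le4\Lambda$ on it. Hence, with an absolute constant $C_0$,
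\begin{equation}\label{driver}
|\Delta\bar y|+|\Delta\bar w|\le C_0\Lambda^{-\alpha}\delta_k+O(\delta_k\epsilon).
\end{equation}
By \eqref{wait}, this also holds while the cloud waits.

Since $g_k$ and $\partial_j\partial_3K_k$ are even, $G(0)=0$. For $\kappa=0$, a direct computation gives
\[
\big(\partial_i\partial_j\partial_3K(\mp\e_3)\big)_{i,j}=\pm\frac{\varsigma}{4\pi}\operatorname{diag}(-3,-3,6).
\]
So $\nabla G(0)$ would equal $-\mathrm{Id}$ if $\kappa=0$ and cloud $k$ were concentrated at $\pm(\e_3,\e_3)$. By continuity and (a), we can fix an absolute $\eta$ such that, once $\kappa r_{k_0}$ is small,
\begin{equation}\label{hyp}
|\nabla G(y)+\mathrm{Id}|\le\tfrac1{10}\qquad\text{for }|y|\le\eta .
\end{equation}

\textbf{Step 4}. \emph{Conclusion.} Given $\Lambda$, choose $\sigma$, then $\zeta$, then $k_0$, so that the error terms in \eqref{core} and \eqref{driver} have norm at most $\Lambda^{-2}\delta_k$. By \eqref{count} and \eqref{driver}, the total change of the slow variables of a particle of cloud $k$ over complete periods is at most
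\[
3\log\Lambda\,\big(C_0\Lambda^{-\alpha}+\Lambda^{-2}\big).
\]
This is less than $\eta/2$ if $\Lambda$ is large.

At the start of stage $k$, properties (a)--(c) at level $k+1$ show that the core satisfies $|y|\le2\Lambda^{-\gamma}$ and $|w|\le2\Lambda$. (For $k=k_1$ the core is empty.) By \eqref{core} and \eqref{hyp}, in each period
\[
|y+\Delta y|\le\big(1+\tfrac{11}{10}\delta_k\big)|y|+\Lambda^{-2}\delta_k,\qquad|w+\Delta w|\le\big(1-\tfrac9{10}\delta_k\big)|w|+\Lambda^{-2}\delta_k .
\]
After $l\le l_k$ periods, \eqref{count} therefore gives
\[
|y|\le3\Lambda^{-\gamma}e^{\frac{11}{10}l\delta_k}\le3\Lambda^{-\frac53+\frac{77}{50}},\qquad|w|\le2\Lambda e^{-\frac9{10}l\delta_k}+2\Lambda^{-2}.
\]
For large $\Lambda$ we get $|y|\le\eta/2$ and $|w|\le3\Lambda$. For $l=l_k$ we get $|w|\le2\Lambda^{-1/8}+2\Lambda^{-2}\le\frac12$. These conditions on $\Lambda$ involve only $\eta$ and $\gamma$, so the order of the choices is consistent.

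Within an incomplete period the slow variables move by $O(\mu_{k_0})$. Hence, for large $k_0$, properties (a)--(c) hold with a strict margin, and the continuity argument extends them to $[0,T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We return to the original units. All parameters except $k_0$ and $k_1$ are now fixed, and $C$ may depend on them. The field $B_k$ is bounded by $Cu_k/r_k$. It is supported in $\{|x|\le2r_k\}$ and in $\{t\le s_k\}$, where $s_k\le C\Lambda^{-(2-\gamma)k}$. Thus
\[
\sum_{k\ge k_0}\|B_k\|_{L^q_tL^p_x}\le C\sum_{k\ge k_0}\Lambda^{k\left(1+\gamma-\frac{3\gamma}p-\frac{2-\gamma}q\right)}.
\]
By \eqref{gamma}, this is at most $\varepsilon$ for large $k_0$. We may also assume that $T<\varepsilon$ and $2r_{k_0}\le1$. Proposition \ref{traj} has the following consequences, uniformly in $k_1$.
\begin{enumerate}
\item The solution is supported in $\{|x|\le1\}$, and for $t\ge s_k$ it is supported in $\{|v|\le4u_k\}$.
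\item The speeds in cloud $k$ never exceed $4u_k$. Hence $M_0+M_2\le17m\sum_{k\ge k_0}u_k^{-\alpha}$, which is at most $\varepsilon$ for large $k_0$.
\item For $t\le s_k$ and $k_0\le k\le k_1$, the set $\{\frac12u_k\le|v|\le2u_k\}$ carries mass at least $m\,u_k^{-2-\alpha}$.
\end{enumerate}
We now fix $k_0$. By (3), the $n$-th moment of $g(0)$ is at least $2^{-n}m\,u_{k_1}^{n-2-\alpha}$, which tends to infinity with $k_1$. By (1), $g(T)$ is supported in a fixed ball. Reversing time proves ii).

For i), let $k_1\to\infty$. On $[s_k,T]$ the field does not depend on $k_1\ge k$. By (1), the solutions have a common compact support there, so their electric fields are uniformly bounded and equicontinuous. By the equation and a diagonal argument, a subsequence of the solutions converges weakly-$*$ in $L^\infty(\R^6)$, uniformly on each $[s_k,T]$, and the electric fields converge locally uniformly. The limit $g$ solves \eqref{VP} on $(0,T]$ with the field $\sum_{k\ge k_0}B_k$, which is smooth for $t>0$. Properties (1) and (3) and the bound on $M_0+M_2$ pass to the limit. In particular,
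\[
\int_{\R^6}|v|^ng(t)\,dxdv\ge2^{-n}m\,u_k^{\,n-2-\alpha}\qquad\text{for }0<t\le s_k .
\]
This moment therefore tends to infinity as $t\downarrow0$. Reversing time completes the proof.
\end{proof}

\begin{remark}
The field just constructed satisfies $|B(t,x)|\le C|x|^{-1-1/\gamma}$, and $\gamma$ may be taken arbitrarily close to $2$. A bound $|B(t,x)|\le C(1+|x|^{-a})$ therefore allows blow-up for every $a>\frac32$. By Theorem \ref{thm1}, it excludes blow-up for $a<\frac{100}{67}=1.492\ldots$
\end{remark}

\end{document}
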